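\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[linesnumbered,algoruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{Online Virtual Machine Allocation with Uncertain Lifetimes:\\ Tight Bounds for Distributional Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cloud scheduler places virtual machines (VMs) on servers and pays for the time during which servers are in use. Let $\mu$ be the ratio between the longest and the shortest VM lifetime. The best competitive ratio is $\Theta(\mu)$ if lifetimes are unknown and $\Theta(\sqrt{\log\mu})$ if they are known on arrival, and it drops to a constant if the future load is known as well. These improvements need every lifetime prediction to be nearly right. They disappear once a VM may turn out to be either short or long, which is the usual situation in practice.

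We determine what can be achieved when the prediction is a probability distribution. For arbitrary sizes, adversarial arrivals and arbitrary independent lifetime distributions, the optimal competitive ratio against the best policy that knows all arrivals in advance is
\[\Theta\!\left(\frac{\log\mu}{\log\log\log\mu}\right).\]
The algorithm is deterministic. The lower bound holds for randomized algorithms, for equal sizes, and even if the expected load at all future times is known, so load predictions lose their power when lifetimes are uncertain. A forecast of demand by VM type restores a constant ratio for equal sizes, and gives $O(\log^*\mu)$ in general.
\end{abstract}

\section{Introduction}

A VM normally stays on the server where it was placed, and a server can be powered down or reassigned only after its last VM has left. One long-lived VM among many short-lived ones can therefore keep a whole server running. The standard model of this effect is \emph{dynamic bin packing} with the usage time objective: items arrive and depart, and each bin costs the time during which it is nonempty.

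Information about lifetimes matters a great deal in this model. Without it, the competitive ratio is linear in $\mu$ \cite{LTC,TLRC}. With exact lifetimes, Azar and Vainstein \cite{AV} showed that the best deterministic ratio is $\Theta(\sqrt{\log\mu})$. Buchbinder, Fairstein, Mellou, Menache and Naor \cite{BFMMN} then obtained constant ratios by also giving the scheduler the future load. They proved, however, that inaccurate lifetimes cost a factor proportional to the worst prediction error, and they named other models of error as a direction for future work.

This limitation is serious. VMs with identical observable features can live for hours or for weeks, and a small rate of misclassification is enough to put a long-lived VM on most servers \cite{LAVA}. Google's production scheduler has accordingly moved to predicting lifetime \emph{distributions} \cite{LAVA}. If a distribution has mass at both $1$ and $\mu$, then every point prediction can be off by a factor of $\sqrt\mu$. To our knowledge, no guarantee better than the $O(\mu)$ of First-Fit was known for such inputs.

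We ask how well a scheduler can do when each VM arrives with its lifetime distribution, and we answer this question up to a constant factor.

\subsection{Our Results}

Each request has an arrival time, a size, and a distribution on $\{1,\dots,\mu\}$. Lifetimes are drawn independently, and nothing else is assumed about the input. In the \emph{uniform size case} all sizes equal $1/g$ for an integer $g$.

As is customary in stochastic scheduling \cite{MUV,GMUX}, we compare with the best \emph{policy}. A policy knows the entire sequence of requests and their distributions from the start. We also let it see each lifetime immediately after placing the request. Let $\OPT$ be the least expected cost of a policy. For deterministic lifetimes this is the usual offline optimum. A benchmark that sees lifetimes \emph{before} placing requests would be uninformative, since every policy can lose a factor $\Omega(\mu)$ against it (Observation~\ref{obs:clair}).

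\subsubsection{Offline Algorithms}

The optimal policy is adaptive, and the load no longer estimates its cost. Our first result shows that a linear program does.

\begin{thm}\label{thm:offline}
There is an offline algorithm, running in time polynomial in $\mu$ and the input size, whose expected cost is $O(1)\cdot\OPT$ in the uniform size case and $O(\log^*\mu)\cdot\OPT$ in general.
\end{thm}

\subsubsection{Online Algorithms with Distributional Predictions}

The main result is the following pair of matching bounds.

\begin{thm}\label{thm:upper}
For arbitrary sizes and distributions, there is a deterministic online algorithm with expected cost $O\big(\frac{\log\mu}{\log\log\log\mu}\big)\cdot\OPT$.
\end{thm}

\begin{thm}\label{thm:lower}
Every randomized online algorithm has competitive ratio $\Omega\big(\frac{\log\mu}{\log\log\log\mu}\big)$. This holds in the uniform size case, for distributions supported on at most three values, and even if the algorithm is given $\mu$ and the load vector (the expected load at every time, rounded up).
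\end{thm}

Thus distributions recover an exponential improvement over $\mu$, although not the bound for exact lifetimes. The load vector, which brings the ratio down to a constant for exact lifetimes, is now of no help. A forecast of \emph{which kinds} of VMs will arrive does help (Theorem~\ref{thm:forecast}). The table summarizes the situation.

\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
Information on demand & Exact lifetimes & Lifetime distributions (this paper)\\ \hline
None & $\Theta(\sqrt{\log\mu})$ \cite{AV} & $\Theta(\log\mu/\log\log\log\mu)$\\
Load vector & $O(1)$ \cite{BFMMN} & $\Theta(\log\mu/\log\log\log\mu)$\\
Forecast by type & $O(1)$ (this paper, uniform) & $O(1)$ uniform, $O(\log^*\mu)$ in general
\end{tabular}}
\end{center}

The online algorithm needs only approximate probabilities: misjudging all tail probabilities by a factor $\kappa$ costs a factor $\kappa^2$, with no restriction on how far a realized lifetime is from its typical value (Section~\ref{sec:noise}). It also works without knowing $\mu$ and in continuous time, and it handles $d$ resources at the price of a factor $d$ (Appendix~\ref{app:ext}). The policy used in our lower bound observes only departures, so all results remain true if the benchmark is restricted in this way.

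\subsection{Techniques}

\paragraph{How can an adaptive optimum be bounded from below?}
A request that is alive at time $t$ costs nothing at that time if an earlier request on its machine is also alive. This event is independent of the request's own lifetime. Its probabilities satisfy a few linear inequalities, which we call a \emph{certificate}. The main inequality says that the machines that are active at time $t$ must have had room, at every earlier time, for all the requests that they serve for free. Our upper bounds use nothing else about the optimum.

\paragraph{Which requests should share long-lived machines?}
Room on a machine that will stay active anyway is a scarce resource. A request consumes it according to its expected size over time, and benefits according to the tail of its lifetime. We allocate this room by exponential prices, an idea that goes back to Awerbuch, Azar and Plotkin \cite{AAP}. When the prices have turned away enough value, we reserve additional machines for a period, and we extend the period if that happens again. With a large base for the prices, one set of prices needs $O(\log\mu/\log\log\mu)$ times the capacity of the optimum.

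\paragraph{Where does the triple logarithm come from?}
Each time a reservation is extended, requests admitted under the old prices may still be occupying space. If the period grows by a factor $\beta$ at each step, up to $\log\mu/\log\beta$ such generations coexist. On the other hand, growing by a factor $\beta$ reserves machines for $\beta$ times too long. We use two kinds of pools, so that only a pool of width $\log\mu/\log\log\mu$ is over-reserved. The ratio becomes
\[\frac{\log\mu}{\log\beta}+\beta\cdot\frac{\log\mu}{\log\log\mu},\]
and $\beta\approx\sqrt{\log\log\mu}$ gives Theorem~\ref{thm:upper}. The lower bound nests two constructions to show that this tradeoff is inherent.

\subsection{Related Work}

For exact lifetimes, the offline problem has a $2$-approximation for uniform sizes \cite{AB,KR} and a $4$-approximation in general \cite{RT}. Asymptotic improvements appear in \cite{BFMMN}, and an approximation scheme for fixed $g$ in \cite{Chen}. The closest work on inaccurate lifetimes is by Buchbinder et al.\ \cite{BFMMN} and by Liu and Tang \cite{LT22,LT24}. Their guarantees are against the offline optimum, and depend on the largest multiplicative error of a point prediction. Lifetime predictions are evaluated on cloud workloads in \cite{Bar,LAVA,LeeTang}.

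Stochastic models of VM packing, such as that of Stolyar and Zhong \cite{SZ}, study a fixed set of VM types with stationary arrivals as the arrival rate grows. Our arrivals are adversarial, and every request may have its own distribution. The use of independence between a decision and the job's own duration to derive a linear relaxation follows M\"ohring, Schulz and Uetz \cite{MSU}. Distributional advice for other online problems is studied in \cite{DKTVZ}. Sequences of geometrically growing requests, which we use in the lower bound, also appear in \cite{AAP,AV}.

\medskip\noindent\textbf{Organization.} Section~\ref{sec:pre} sets up the model and the certificates. Section~\ref{sec:offline} gives the offline algorithm. Section~\ref{sec:online} proves the two online bounds, and Section~\ref{sec:forecast} treats demand forecasts.

\section{Model and Preliminaries}\label{sec:pre}

Time consists of integer slots, and $[s,t)$ denotes the slots $s,\dots,t-1$. Requests $1,\dots,n$ arrive in this order, in slots $a_1\le\dots\le a_n$. Request $j$ has a size $w_j\in(0,1]$ and a random lifetime $X_j\in\{1,\dots,\mu\}$, and is \emph{active} in $[a_j,a_j+X_j)$. The lifetimes are independent. An \emph{instance} consists of the arrival slots, the sizes and the distributions, and is fixed in advance.

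On arrival, a request is placed irrevocably on a machine. The active requests on a machine must have total size at most $1$. A machine is active when it holds an active request, and the cost is the number of active machines summed over all slots. An online algorithm learns $w_j$ and the distribution of $X_j$ when $j$ arrives, and it observes departures. A policy knows the instance, and its choice for $j$ may depend on $X_1,\dots,X_{j-1}$ and on independent random bits.

Let $p_j(t)$ be the probability that $j$ is active in slot $t$. It is zero before $a_j$ and non-increasing from $a_j$ on. The expected load is $v(t)=\sum_jw_jp_j(t)$, and the \emph{load vector} is $(\lceil v(t)\rceil)_t$, as in \cite{BFMMN}.

\begin{defn}
A \emph{certificate} consists of numbers $m(t)\ge0$, and numbers $x_j(t)\in[0,1]$ for $t\ge a_j$, such that for all $s$ and $t$:
\begin{enumerate}
\item[\rm(C1)] $x_j(t)$ is non-increasing in $t$;
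\item[\rm(C2)] $\sum_{j:a_j\le t}(1-x_j(t))\,p_j(t)\le m(t)$;
\item[\rm(C3)] $\sum_{j:a_j\le t}x_j(t)\,w_j\,p_j(s)\le m(t)$;
\item[\rm(C4)] $v(t)\le m(t)$;
\item[\rm(C5)] $\min\{1,\sum_jp_j(t)\}\le 2m(t)$.
\end{enumerate}
Its \emph{value} is $\|m\|=\sum_tm(t)$.
\end{defn}

A certificate remains a certificate if some requests are deleted.

\begin{lemma}[Certificates]\label{lem:cert}
A policy with expected cost $C$ on machines of capacity $d\ge1$ yields a certificate of value $dC$. In particular, there is a certificate of value $\OPT$.
\end{lemma}

\begin{proof}
Let $M(t)$ be the number of active machines in slot $t$, and put $m(t)=d\,\E[M(t)]$. For $t\ge a_j$, let $F_j(t)$ be the event that some request $i<j$ on the machine of $j$ is active in slot $t$, and put $x_j(t)=\Pr[F_j(t)]$. This event is independent of $X_j$. It shrinks as $t$ grows, because all $i<j$ have arrived by slot $a_j$. This gives (C1).

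On each machine that is active in slot $t$, exactly one active request, the earliest, fails $F_j(t)$. Taking expectations gives (C2). The requests for which $F_j(t)$ holds all lie on the $M(t)$ machines active in slot $t$. Those of them that are active in slot $s$ therefore have total size at most $dM(t)$, which gives (C3). Condition (C4) is immediate. Finally, some request is active in slot $t$ with probability at least $1-\exp(-\sum_jp_j(t))$, which gives (C5).
\end{proof}

\begin{obs}\label{obs:clair}
$\OPT$ can be $\Omega(\mu)$ times the expected cost of the best packing of the realized lifetimes.
\end{obs}

\begin{proof}
Let $\mu^2$ requests of size $1/\mu$ arrive in slot $0$. Each has lifetime $\mu$ with probability $1/\mu$, and lifetime $1$ otherwise. For $1\le t<\mu$, adding (C2) to (C3) with $s=0$ gives $m(t)\ge\mu/2$. So $\OPT=\Omega(\mu^2)$. Packing in order of realized lifetime costs at most $3\mu$ in expectation.
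\end{proof}

Our algorithms divide the requests among \emph{pools}. A pool has its own machines, numbered $1,2,\dots$, and places each request on the lowest-numbered machine with room. The choice of pool never depends on realized lifetimes.

\begin{lemma}[Pools]\label{lem:pool}
Let a pool receive a fixed set $J$ of requests of size at most $w\le\frac12$, with $\sum_{j\in J}w_jp_j(s)\le H$ for all $s$. The expected number of its active machines in slot $t$ is at most
\[\min\Big\{\sum_{j\in J}p_j(t),\ 4H+2w\ln\mu+1\Big\}.\]
\end{lemma}

\begin{proof}
The first bound counts active requests. For the second, let $Y_s$ be the realized load of the pool in slot $s$. By independence, and since $e^z\le1+(e-1)z$ on $[0,1]$,
\begin{equation}\label{eq:mgf}
\E[e^{Y_s/w}]\le e^{(e-1)H/w}.
\end{equation}
A request arriving in slot $s$ skips only machines with load above $\frac12$, so it goes to a machine numbered at most $2Y_s+1$. A machine active in slot $t$ received a request in one of the slots $t-\mu+1,\dots,t$. By \eqref{eq:mgf} and Jensen's inequality, the expected maximum of $Y_s$ over these slots is at most $(e-1)H+w\ln\mu$.
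\end{proof}

\section{Offline Scheduling Algorithm}\label{sec:offline}

A certificate of minimum value is the solution of a linear program of polynomial size. Indeed, at most $n\mu$ slots can be active, and we may take $x_j(t)=0$ for $t\ge a_j+\mu$. Fix such a certificate. For an integer $h\ge0$, let $t_h(j)$ be the first slot $t\ge a_j$ with $m(t)\le2^h$. Call $j$ \emph{$h$-eligible} if $t_h(j)=a_j$ or $x_j(t_h(j))\ge\frac12$. Every request is eligible for all large $h$.

We split the sizes in $(0,\frac12]$ into classes $(e^{-1/w},w]$, starting from the largest size present. Once $w\le1/\ln\mu$, we put all remaining sizes in one last class. There are $O(\log^*\mu)$ classes, and at most one in the uniform size case.

\begin{algorithm}[h]
\DontPrintSemicolon
Give every request of size above $\frac12$ its own machine.\;
Send every other request $j$ to pool $h$ of its class, for the least $h$ such that $j$ is $h$-eligible.\;
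\caption{Certificate Rounding}\label{alg:offline}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
By (C4), requests of size above $\frac12$ cost at most $2\|m\|$. We show that each class uses $O(m(t))$ machines in slot $t$ in expectation. The theorem then follows from Lemma~\ref{lem:cert}.

First, pool $h$ has expected load at most $3\cdot2^h$ in every slot $s$. Its requests with $t_h(j)\le s$ have all arrived by the last slot $t^-\le s$ with $m(t^-)\le2^h$. They contribute at most $v(t^-)\le2^h$. Its requests with $a_j\le s<t_h(j)$ all have the same value $t^+$ of $t_h(j)$, and satisfy $x_j(t^+)\ge\frac12$. By (C3) they contribute at most $2\cdot2^h$.

Fix $t$, and let $h^*\ge0$ be least with $m(t)\le2^{h^*}$. A request with $a_j\le t$ in a pool above $h^*$ is not $h^*$-eligible, and has $t_{h^*}(j)\le t$. So $x_j(t)<\frac12$ by (C1). By (C2), these pools have at most $2m(t)$ active machines in expectation.

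Now consider a pool $h\le h^*$. In the last class it has at most $15\cdot2^h$ active machines in expectation, by Lemma~\ref{lem:pool}. In a class $(e^{-1/w},w]$, request $j$ goes beyond machine $15\cdot2^h$ only if the earlier requests of the pool have load above $7\cdot2^h$ in slot $a_j$. This event is independent of $X_j$, and by \eqref{eq:mgf} its probability is at most $e^{-1/w}\le w_j$. All machines beyond these thresholds therefore contribute at most $v(t)\le m(t)$ in slot $t$.

What remains is at most $\min\{30\cdot2^{h^*},\sum_jp_j(t)\}$. This is at most $60m(t)$, by the choice of $h^*$ if $m(t)>1$, and by (C5) otherwise.
\end{proof}

\section{Online Algorithm Using Lifetime Distributions}\label{sec:online}

We first describe an admission rule, and then combine many copies of it. The matching lower bound follows, and we end with inaccurate distributions. The algorithm uses the parameters
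\[K=\ln\mu,\qquad b=\lceil K^{1/8}\rceil,\qquad \eta=\ln b,\qquad \beta=\lceil\sqrt{\ln K}\,\rceil .\]
By increasing $\mu$ to a constant if necessary, we assume $b\ge6$ and $3\le\beta\le b/2$. Note that $\eta\le\sqrt K$.

\subsection{Admission by Prices}

A \emph{gate} has a budget $D$ and a finite set of slots, its \emph{window}. Each slot $s$ of the window has a positive price $\lambda_s$. A request $j$ is offered to the gate with a \emph{value} $y_j\ge0$ and \emph{demands} $d_j(s)\in[0,K^{-1/2}]$.

The gate quotes $q_j=\sum_s\lambda_sd_j(s)$. If $q_j\le y_j$, it admits $j$ and multiplies every $\lambda_s$ by $1+\eta d_j(s)$. Otherwise it refuses $j$. In both cases it records a \emph{charge} of $\min\{q_j,y_j\}$. The gate is \emph{exhausted} once its total charge exceeds $D$, and no further request is offered to it.

\begin{lemma}\label{lem:gate}
Let $\lambda^0_s$ and $\lambda^1_s$ be the initial and final prices of a gate, let $\Lambda^0$ and $\Lambda^1$ be their sums, and let $C$ be the total charge.
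\begin{enumerate}
\item The refused requests have total value at most $C$, and $C\le2D+\Lambda^0$.
\item $\lambda_s^1\le2(\lambda_s^0+\eta D)$ and $\Lambda^1\le2(\Lambda^0+\eta D)$.
\item The admitted requests have total demand at most $\frac2\eta\ln(\lambda^1_s/\lambda^0_s)$ in slot $s$.
\item If $x_j\in[0,1]$ and $\sum_jx_jd_j(s)\le1$ for all $s$, then $C\le b\Lambda^0+b^2\sum_j(1-x_j)y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A refused request is charged its value. An admission raises the sum of prices by $\eta$ times the charge. Before the last request, the sum has therefore risen by at most $\eta D$. The last request is charged at most $(\Lambda^0+\eta D)/\sqrt K\le\Lambda^0+D$, and it at most doubles each price. This proves (1) and (2). Part (3) follows from $\ln(1+z)\ge z/2$ on $[0,1]$.

For (4), let $R=\sum_j(1-x_j)y_j$. Put $\psi_s=\lambda_s/\prod_j(1+\eta x_jd_j(s))$, where the product is over the requests admitted so far. The product is at most $e^\eta=b$, so $\psi_s\le\lambda_s\le b\psi_s$. Admitting $j$ raises $\psi_s$ by at most $\eta(1-x_j)d_j(s)\lambda_s$. It therefore raises $\sum_s\psi_s$ by at most $\eta(1-x_j)q_j\le\eta(1-x_j)y_j$. Hence $\Lambda^1\le b(\Lambda^0+\eta R)$. Since prices only rise,
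\[C\le\sum_j(1-x_j)y_j+\sum_jx_jq_j\le R+\Lambda^1\le b\Lambda^0+b^2R.\qedhere\]
\end{proof}

\subsection{The Combined Algorithm}

A request of size above $K^{-1/2}$ gets its own machine. By (C4), these requests cost at most $\sqrt K\|m\|$ for any certificate. From now on we assume that all sizes are at most $K^{-1/2}$. Let $v^j(t)=\sum_{i\le j}w_ip_i(t)$ be the expected load due to the first $j$ requests. It is non-increasing for $t\ge a_j$.

There are \emph{levels} $h=0,1,2,\dots$. When discussing level $h$ we write $U=2^h$. Each level has one \emph{main pool}. A level is initially \emph{idle}. When it is not idle, it is in an \emph{epoch}, which has a start slot $u$ and a \emph{scale} $\ell$ that is a power of $\beta$. An epoch goes through \emph{phases} $k=2,3,\dots$, up to at most $\beta$. In phase $k$ we define
\[\delta=u+k\ell\ \ \text{(deadline)},\qquad \tau=u+(k+1)\ell\ \ \text{(near front)},\qquad \sigma=u+2\beta\ell\ \ \text{(far front)}.\]

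Each epoch has a \emph{main gate}, which controls entry to the main pool. Each phase has a new \emph{side gate} and a new \emph{side pool}. Both gates have window $[u,\tau)$ and budget $D=b^3\beta U\ell$. A request has demand $d_j(s)=w_jp_j(s)/U$ in each slot of the current window.

In a side gate all prices start at $U$. The window of a main gate grows with the phase. A slot enters it with price $U+\lambda/b^5$, where $\lambda$ is the final price of that slot in the most recent earlier main gate of this level that contained it, or $0$ if there is none. We call $\lambda/b^5$ the \emph{inherited} price. To apply Lemma~\ref{lem:gate}, we regard all slots of the final window as present from the start, with zero demand from requests offered before the slot entered.

While processing request $j$, a level can move in two ways. To \emph{jump} is to start a new epoch with start slot $a_j$ and scale $\beta\ell$. To \emph{advance} is to begin phase $k+1$ if $k<\beta$, and to jump otherwise.

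\begin{algorithm}[h]
\DontPrintSemicolon
$c\gets\infty$\;
\For{$h=0,1,2,\dots$ until $j$ is placed}{
 If level $h$ is in an epoch and $a_j\ge\delta$, make it idle.\;
 If it is idle and $v^j(a_j)\le U$, place $j$ in its main pool and stop.\;
 If it is idle, start an epoch with $u=a_j$ and $\ell=1$.\;
 While $v^j(\tau)>U$, advance.\label{ln:load}\;
 Offer $j$ to the main gate with value $\sum_{\sigma\le t<c}p_j(t)$. If it is admitted, place it in the main pool. Otherwise set $c\gets\min\{c,\sigma\}$.\;
 If $j$ is still unplaced, offer it to the side gate with value $\sum_{\tau\le t<c}p_j(t)$. If it is admitted, place it in the side pool. Otherwise set $c\gets\min\{c,\tau\}$.\;
 If the main gate is exhausted, jump. Otherwise, if the side gate is exhausted, advance.\;
}
\caption{Combined Algorithm (arrival of request $j$)}\label{alg:online}
\end{algorithm}

Each advance or jump increases both $\delta$ and $\tau$, and $u\le a_j<\delta$ holds whenever $j$ is offered to a gate. A level advances or jumps only if $v^j(\tau)>0$. As $\tau>a_j+\ell$, this requires $\ell<\mu$. So all scales are below $\beta\mu$, and line~\ref{ln:load} terminates. A level with $U\ge n$ is always idle and accepts every request that reaches it.

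The \emph{range} of $j$ at a gate is the set of slots over which its value is summed. Let $c_j$ be the final value of $c$. By construction,
\begin{equation}\label{eq:ranges}
\text{the ranges of $j$ are pairwise disjoint, and those at which $j$ is refused cover $[c_j,\infty)$.}
\end{equation}

A \emph{chain} is a maximal sequence of epochs of one level that are linked by jumps. Its \emph{period} $P$ runs from the start of its first epoch up to, but not including, its last deadline. The periods of a level are disjoint. Suppose that the last epoch of a chain has scale $\ell$ and last phase $k$. An earlier epoch of scale $\ell'$ is replaced within $\beta\ell'$ slots, and the numbers $\beta\ell'$ sum to at most $2\ell$. Hence
\begin{equation}\label{eq:period}
2\ell\le k\ell\le|P|\le(k+2)\ell .
\end{equation}
The windows of the earlier epochs lie inside $P$. The last window extends $\ell$ slots beyond it.

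Let $T_h$ be the total length of the periods of level $h$. We first bound the width of the pools, and then the time for which they are needed.

\begin{lemma}\label{lem:width}
In every slot, the expected load of a side pool of level $h$ is $O(UK/\eta)$, and that of the main pool is $O(UK/\ln\beta)$.
\end{lemma}

\begin{proof}
Fix a pool and a slot $s$. For a request $j$ in the pool, let $\tau_j$ be the near front when $j$ was admitted, or $a_j$ if the level was idle. In both cases $v^j(\tau_j)\le U$. If $j$ is the last request of the pool with $\tau_j\le s$, then all such requests together contribute at most $v^j(s)\le v^j(\tau_j)\le U$. Every other request that contributes to slot $s$ was admitted by a gate in which its demand in slot $s$ was $w_jp_j(s)/U$.

All budgets of the level are at most $D_{\max}=b^5U\mu$. By Lemma~\ref{lem:gate}(2) and induction over the epochs, no price exceeds $\lambda_{\max}=4(U+\eta D_{\max})$. So $\ln(\lambda_{\max}/U)=O(K)$, and Lemma~\ref{lem:gate}(3) gives the bound for side pools.

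For the main pool, let $N_s$ be the number of epochs whose final window contains $s$. In the first of them the price of $s$ starts at $U$, and in each later one it starts at no less than $b^{-5}$ times its previous final price. The bounds of Lemma~\ref{lem:gate}(3) therefore telescope to a total demand of at most
\[\tfrac2\eta\big(\ln(\lambda_{\max}/U)+5\eta N_s\big)=O(K/\eta+N_s).\]
A chain has at most one epoch of each scale $\ell$. If the window of that epoch contains $s$, then $s$ lies in the period of the chain or in the $\ell$ slots after it, and this period has length at least $2\ell$. At most two chains can satisfy this. So $N_s\le2(\log_\beta\mu+2)=O(K/\ln\beta)$.
\end{proof}

For a gate $\gamma$, let $\ell_\gamma$ be the scale of its epoch, and let $I_\gamma$ be the sum of its inherited prices, which is zero for a side gate. A window has at most $2\beta\ell_\gamma$ slots, so
\begin{equation}\label{eq:init}
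\Lambda^0_\gamma\le2\beta U\ell_\gamma+I_\gamma .
\end{equation}

\begin{lemma}\label{lem:inherit}
Summing over the gates of level $h$, we have $\sum_\gamma\ell_\gamma\le2T_h$ and $\sum_\gamma I_\gamma\le UT_h$.
\end{lemma}

\begin{proof}
An epoch that reaches phase $k$ has $k$ gates. In the notation of \eqref{eq:period}, the scales of all gates of a chain thus sum to at most $(k+2)\ell\le2|P|$. The scales of its main gates sum to at most $2\ell\le|P|$.

Each final price is inherited at most once. Summing over main gates, Lemma~\ref{lem:gate}(2) and \eqref{eq:init} give
\[\sum_\gamma I_\gamma\le b^{-5}\sum_\gamma\big(2I_\gamma+(4\beta+2\eta b^3\beta)U\ell_\gamma\big).\]
Since $\beta,\eta\le b/2$ and $b\ge6$, this implies $\sum_\gamma I_\gamma\le U\sum_\gamma\ell_\gamma\le UT_h$.
\end{proof}

The next lemma is the core of the analysis. It shows that the periods cost only a constant times the optimum, with no dependence on $b$ or $\beta$.

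\begin{lemma}\label{lem:time}
For every certificate, $\sum_h2^hT_h\le54\|m\|$.
\end{lemma}

\begin{proof}
Fix a level $h$, and let $A_h=\{t:m(t)>U\}$. For a gate $\gamma$, let $R_\gamma$ be the sum of $(1-x_j(t))p_j(t)$ over all requests $j$ offered to $\gamma$ and all slots $t$ in their ranges at $\gamma$.

\emph{Exhausted gates.} Suppose that $\gamma$ is exhausted, and that there is a slot $t^*\notin A_h$ such that all requests offered to $\gamma$ arrive by $t^*$ and have their ranges after $t^*$. Put $x_j=x_j(t^*)$. By (C3) these numbers satisfy the hypothesis of Lemma~\ref{lem:gate}(4), and by (C1) we have $\sum_j(1-x_j)y_j\le R_\gamma$. With \eqref{eq:init} we obtain $b^3\beta U\ell_\gamma<2b\beta U\ell_\gamma+bI_\gamma+b^2R_\gamma$, and hence
\begin{equation}\label{eq:exhaust}
\beta U\ell_\gamma\le R_\gamma+2I_\gamma/b^2 .
\end{equation}

\emph{One chain.} Consider a chain with period $P$, last scale $\ell$ and last phase $k$. Define
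\[\Gamma=U\,|A_h\cap P|+\sum_{\gamma\text{ in the chain}}\big(R_\gamma+2I_\gamma/b^2\big).\]
We claim that $U|P|\le9\Gamma$.

Take a phase of the chain, of scale $\ell'$, that ends by an advance. Its interval $[\delta,\tau)$ has length $\ell'$ and lies in $P$. If the advance occurs in line~\ref{ln:load}, then $m(t)\ge v^j(t)\ge v^j(\tau)>U$ throughout this interval, by (C4). Otherwise the side gate is exhausted. In that case either the interval lies in $A_h$, or it contains a slot $t^*$ for which \eqref{eq:exhaust} applies. In every case the phase accounts for at least $U\ell'$ of $\Gamma$. Different phases of one epoch have disjoint intervals and different side gates, so these amounts add up. The last epoch thus gives $\Gamma\ge(k-2)U\ell$.

We also have $\Gamma\ge U\ell/2$. If $\ell=1$, this holds because the start slot of the chain lies in $A_h$. Otherwise the preceding epoch has scale $\ell/\beta$, and it ended in one of two ways.
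\begin{itemize}
\item All its $\beta-1$ phases ended by advances. Then $\Gamma\ge(\beta-1)U\ell/\beta\ge U\ell/2$.
\item Its main gate was exhausted. Let $u'$ be its start slot. Its requests arrive before $u'+\ell$, and their ranges at the main gate start at $u'+2\ell$. The interval $[u'+\ell,u'+2\ell)$ lies in $P$. Either it lies in $A_h$, or \eqref{eq:exhaust} applies. In both cases $\Gamma\ge U\ell$.
\end{itemize}
By \eqref{eq:period}, $U|P|\le(k-2)U\ell+4U\ell\le9\Gamma$, as claimed.

\emph{All chains.} Let $R_h$ be the sum of $R_\gamma$ over the gates of level $h$. Summing the claim over the chains and using Lemma~\ref{lem:inherit},
\[UT_h\le9\big(U|A_h|+R_h\big)+\tfrac{18}{b^2}UT_h .\]
As $b\ge6$, we get $2^hT_h\le18(2^h|A_h|+R_h)$. Finally, $\sum_h2^h|A_h|\le2\|m\|$ by the definition of $A_h$, and $\sum_hR_h\le\|m\|$ by \eqref{eq:ranges} and (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
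Fix any certificate, and let $Z=\sum_h2^hT_h=O(\|m\|)$. By Lemmas~\ref{lem:pool} and~\ref{lem:width}, in any slot the expected number of active machines is $O(2^hK/\eta)$ for a side pool of level $h$, and $O(2^hK/\ln\beta)$ for the main pool. Here the term $w\ln\mu\le\sqrt K$ is absorbed. By (C5), the main pool of level $0$ costs $O(K/\ln\beta)\|m\|$ in total.

For each other pool we define a set of \emph{reserved} slots. A side pool reserves the interval $[u,\sigma)$ of its epoch. The main pool of level $h\ge1$ reserves the union of the windows of level $h-1$, which has at most $2T_{h-1}$ slots. A request in a side pool was refused by the main gate of that epoch. A request in the main pool of level $h\ge1$ was refused by a side gate of level $h-1$. In both cases $[a_j,c_j)$ is reserved for the pool of $j$.

In their reserved slots, the main pools cost $O(K/\ln\beta)\cdot Z$. By Lemma~\ref{lem:inherit}, the side pools cost $O(\beta K/\eta)\cdot Z$ in theirs.

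In unreserved slots we use the first bound of Lemma~\ref{lem:pool}, which gives a total of at most $\sum_j\sum_{t\ge c_j}p_j(t)$. By \eqref{eq:ranges}, this is the total value refused by all gates. By Lemma~\ref{lem:gate}(1), \eqref{eq:init} and Lemma~\ref{lem:inherit}, it is $O(b^3\beta)\cdot Z$.

Including the large requests, the expected cost is
\[O\Big(\frac K{\ln\beta}+\frac{\beta K}{\eta}+b^3\beta+\sqrt K\Big)\|m\|=O\Big(\frac{K}{\ln\ln K}\Big)\|m\|,\]
because $\eta=\Theta(\ln K)$ and $\beta=\Theta(\sqrt{\ln K})$. Lemma~\ref{lem:cert} completes the proof.
\end{proof}

\subsection{Lower Bound}

We construct a random instance on which every online algorithm pays $\Omega(G)$ times the optimum, where $\ln\mu=O(G\ln\ln G)$. In each slot, batches of requests arrive with increasing chances of living long. The algorithm does not know which batch is the last, so it must spread the long-lived requests over many machines. It could use machines that are active anyway. To prevent this, we repeat the construction in stages with increasing lifetimes, and let each stage leave behind some load that temporarily blocks those machines.

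\paragraph{The instance.}
Let $G$ be a large integer. In this subsection only, put
\begin{gather*}
\beta=\lceil\ln G\rceil,\quad L=\lceil G/\beta\rceil,\quad S=G^L,\quad N=\beta^G,\quad g=2NGS,\\
V=GSL,\quad W=4G^2S^2gV,\quad \Delta=LW,\quad W_i=\beta^{i-1}W .
\end{gather*}
All sizes are $1/g$. There are $N$ independent \emph{rounds}, and round $r$ starts in slot $(r-1)\Delta$. It begins with an \emph{opening}, which consists of $G$ \emph{stages} of $S$ slots each, followed by one more slot. Let $t_r$ be the first slot after the opening.

Only the first $I$ stages of the round are played, where $\Pr[I\ge i]=\beta^{1-i}$ for $1\le i\le G$. In each slot of a played stage we draw an independent height $H$, where $\Pr[H\ge l]=G^{1-l}$ for $1\le l\le L$. Batches $1,\dots,H$ then arrive in this order, each with $g/2$ requests. We call batch $H$ the \emph{top} batch.

A request in batch $l$ of stage $i$ \emph{lingers} with probability $q_l=G^{l-1}/(4SL)$, and otherwise has lifetime $1$. A lingering request is a \emph{survivor} with conditional probability $8L/g$. Survivors depart at time $t_r+W_i$, and the other lingering requests depart at time $t_r$. These outcomes are the random lifetimes, and are not part of the instance.

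For a fixed slot of a played stage and a fixed $l$, we have
\begin{equation}\label{eq:batch}
\E[\text{survivors in batch }l]=\frac1S,\qquad \E[\text{lingering load of batch }l]=\frac1{8SL},
\end{equation}
where the expectations include the chance that the batch does not arrive. So a played stage has $L$ survivors and lingering load $\frac18$ in expectation. Even given $H=L$, a slot has at most $\sum_lG^{l-1}/S\le1$ survivors in expectation.

All lifetimes are at most $NW$, and all activity lies in $[0,2N\Delta)$. At the end of each slot of this interval we add \emph{fillers} of lifetime $1$. Outside the openings we add one. Inside an opening we add them until $v(t)>V-1$. In every instance, the survivors of completed openings contribute at most $NGS/g=\frac12$ to $v(t)$, and the batches of the current opening contribute at most $V/2$. The load vector is therefore the same for all instances: it is $V$ in the openings and $1$ in the rest of the interval. The fillers depend only on past arrivals, so they reveal nothing about the future.

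\begin{lemma}\label{lem:lbopt}
The expectation of $\OPT$ over the random instance is $O(N\Delta)$.
\end{lemma}

\begin{proof}
Consider the following policy. One \emph{common} machine is designated for the top batches of the last played stage of every round. Each other played stage has a machine of its own designated for its top batches. A request that has no designated machine, or does not fit there, is placed alone.

The common machine and the fillers outside the openings cost $O(N\Delta)$. We bound the remaining cost of each round by $O(\Delta)$. At most $gV$ requests arrive per slot, so until time $t_r$ the requests of the round cost at most $(GS+1)^2gV\le W$. After $t_r$, the machines of the stages cost at most $\sum_i\Pr[I>i]\,W_i\le GW/\beta\le\Delta$.

It remains to count the survivors that are placed alone. We show that a played stage has $O(L/G)$ of them in expectation. They then cost $\sum_i\Pr[I\ge i]\,W_i\cdot O(L/G)=O(\Delta)$.

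Given that a batch arrives, it fails to be the top batch with probability at most $1/G$. By \eqref{eq:batch}, such batches contain at most $L/G$ survivors per stage in expectation.

A request of a top batch fails to fit only if its machine has load above $\frac12$ at the start of the slot. Then either the lingering load from earlier slots of the stage exceeds $\frac14$, or earlier rounds have more than $g/4$ survivors. Both events are independent of $I$, of the current height, and of the request's lifetime. The second has probability at most $2NL/(g/4)\le4/G$ by Markov's inequality.

For the first event, let $Q$ be the lingering load of one slot. Given $H$, it has some mean $\nu\le q_L\le1/G$ and variance at most $\nu/g$. Hence $\E[Q^2]\le2\E[Q]/G$. The slots are independent, so the lingering load of a stage has mean $\frac18$ and variance at most $1/(4G)$. By Chebyshev's inequality it exceeds $\frac14$ with probability at most $16/G$. Thus at most $20L/G$ survivors per stage fail to fit, in expectation.
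\end{proof}

\begin{lemma}\label{lem:lbalg}
The expected cost $\ALG$ of any online algorithm on the random instance is at least $GN\Delta/44$.
\end{lemma}

\begin{proof}
Fix a round $r$. Call a machine \emph{old} if it holds an active survivor of an earlier round when round $r$ starts, and let $O_r$ be the number of old machines. Fix a stage $i$, and condition on $I\ge i$. A machine that is not old becomes \emph{marked} when it receives a survivor of stage $i$. Let $Y_i$ be the expected number of marked machines at the end of the stage.

For a slot $s$ of the stage, and given that batch $l$ arrives in it, let $o_{s,l}$ be the expected fraction of this batch placed on old machines. Let $z_{s,l}$ be the expected fraction placed on machines that are already marked. Whether a request survives is independent of where it is placed and of the past. By \eqref{eq:batch},
\begin{equation}\label{eq:marked}
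Y_i=\frac1S\sum_{s,l}(1-o_{s,l}-z_{s,l}).
\end{equation}

The algorithm places batch $l$ without knowing whether further batches follow. So $z_{s,l}$ is unchanged if we condition on $H=L$ in slot $s$. All $L$ batches are then active together, and the machines marked by the end of the slot hold expected load at least $\frac12\sum_lz_{s,l}$. The number marked before the slot is independent of $H$, and the slot adds at most one more in expectation. Hence $\sum_lz_{s,l}\le2(Y_i+1)$.

Let $\varphi_i=\sum_{s,l}o_{s,l}/(8SL)$. By \eqref{eq:batch}, this is the expected lingering load that stage $i$ puts on old machines. Substituting in \eqref{eq:marked} gives
\[3Y_i\ge L-2-8L\varphi_i .\]
During stage $i$ the algorithm does not know whether further stages follow. So $\varphi_i$ is unchanged if we condition on $I=G$. All lingering requests of the round are active in slot $t_r-1$, and $O_r$ is independent of $I$. Therefore $\sum_i\varphi_i\le\E[O_r]$, and
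\begin{equation}\label{eq:sumY}
\sum_{i=1}^GY_i\ge\tfrac13\big(G(L-2)-8L\,\E[O_r]\big).
\end{equation}

A machine marked in stage $i$ is active throughout $[t_r+W_i/2,\ t_r+W_i)$, and we count its cost there. These intervals are disjoint for different $i$. No machine is counted in the same slot by two rounds either, since the survivor from the earlier round would make it old in the later one. As $\Pr[I\ge i]\,W_i=W$, inequality \eqref{eq:sumY} gives
\[\ALG\ge\frac W6\sum_r\big(G(L-2)-8L\,\E[O_r]\big).\]
An old machine is active in all the $\Delta/2$ slots that precede its round, so $\sum_r\E[O_r]\le2\ALG/\Delta$. With $\Delta=LW$ we obtain
\[\ALG\ge\frac{NWG(L-2)}6-\frac83\ALG .\]
The lemma follows because $L\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We have $\ln(NW)=O(G\ln\beta+L\ln G)=O(G\ln\ln G)$. Given a large $\mu$, take the largest $G$ with $NW\le\mu$. Then $G=\Omega(\log\mu/\log\log\log\mu)$. By Lemmas~\ref{lem:lbopt} and~\ref{lem:lbalg}, every randomized algorithm has expected cost $\Omega(G)\cdot\OPT$ on some instance of the family. All these instances have the same load vector.
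\end{proof}

\subsection{Handling Inaccurate Predictions}\label{sec:noise}

\begin{thm}\label{thm:noise}
Suppose that Algorithm~\ref{alg:online} is given distributions whose probabilities $\hat p_j(t)$ satisfy $p_j(t)/\kappa\le\hat p_j(t)\le\kappa\,p_j(t)$ for all $j$ and $t$. Then its expected cost is $O\big(\kappa^2\frac{\log\mu}{\log\log\log\mu}\big)\cdot\OPT$.
\end{thm}

\begin{proof}
If $(m,x)$ is a certificate for the true instance, then $(\kappa m,x)$ is one for the predicted instance. The proof of Theorem~\ref{thm:upper} bounds the cost only through the expected loads of pools and the expected numbers of active requests. The true values of these quantities are at most $\kappa$ times the predicted ones.
\end{proof}

\section{Online Algorithm Using Lifetime Distributions and Demand Forecasts}\label{sec:forecast}

The load vector does not say whether the load will come from VMs that are likely to stay. A \emph{forecast by type} supplies this information. It is an ordered list of potential requests, each with an arrival slot, a size, a lifetime distribution and a probability $\rho_j>0$. Request $j$ shows up with probability $\rho_j$, independently of everything else. The benchmark knows in advance which requests show up.

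\begin{thm}\label{thm:forecast}
Given a forecast by type, there is an online algorithm with expected cost $O(1)\cdot\E[\OPT]$ in the uniform size case and $O(\log^*\mu)\cdot\E[\OPT]$ in general.
\end{thm}

\begin{proof}
Redefine $p_j(t)$ as the probability that $j$ shows up and is active in slot $t$. In the proof of Lemma~\ref{lem:cert}, let $x_j(t)$ be the probability of $F_j(t)$ given that $j$ shows up. Under this conditioning $F_j(t)$ is still independent of $X_j$, so we obtain a certificate of value $\E[\OPT]$.

Algorithm~\ref{alg:offline} can now assign a pool to every potential request before any request arrives. Its analysis uses only (C1)--(C5), the monotonicity of $p_j$ from $a_j$ on, and independence between requests. All of these still hold.
\end{proof}

\section{Conclusion}

With lifetime distributions in place of lifetimes, the competitive ratio of VM allocation is $\Theta(\log\mu/\log\log\log\mu)$, whether or not the load vector is known. The bounds are asymptotic, and we have not tried to make the constants practical. It remains open whether the factor $\log^*\mu$ for arbitrary sizes can be removed from Theorems~\ref{thm:offline} and~\ref{thm:forecast}. It would also be valuable to allow correlated lifetimes, such as those of VMs that belong to one customer.

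\appendix
\section{Extensions of the Online Algorithm}\label{app:ext}

The proof of Theorem~\ref{thm:upper} bounds the cost in terms of an arbitrary certificate. This gives three extensions.

\paragraph{Unknown $\mu$.}
For $r=1,2,\dots$, run a separate copy of the algorithm with $\ln\mu=2^r$. Send each request to the first copy whose value of $\mu$ covers the support of its distribution. A certificate for the whole instance is a certificate for the requests of each copy. The ratios of the copies grow geometrically, so their sum is within a constant factor of the ratio for the true $\mu$.

\paragraph{Several resources.}
Suppose that sizes are vectors in $[0,1]^d$. As in \cite{LMNP}, replace each vector by its largest coordinate. A packing of these scalars is feasible for the vectors. Conversely, a policy for the vectors packs the scalars into machines of capacity $d$. By Lemma~\ref{lem:cert}, the competitive ratio is $O(d\log\mu/\log\log\log\mu)$.

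\paragraph{Continuous time.}
Suppose that arrival times are real and lifetimes lie in $[1,\mu]$. Declare a request active in slot $t$ if its interval meets $[t,t+1)$, and run the algorithm on this slotted instance. The resulting packing is feasible, and its true cost is at most its slotted cost.

A request that is active in slot $t$ contains the time $t$ or the time $t+1$. So a policy for the original instance respects capacity $2$ in the slotted one. Each of its busy periods has length at least $1$, and hence meets at most three times as many slots as its length. The placements up to $j$ and the lifetimes before $j$ are still jointly independent of $X_j$, which is all that the proof of Lemma~\ref{lem:cert} needs. We obtain a certificate of value at most $6\,\OPT$, so Theorem~\ref{thm:upper} holds in continuous time.

\end{document}
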